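\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\td}{\mathsf{td}}
\newcommand{\anc}{\mathsf{anc}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cmp}[2]{#1\langle #2\rangle}

\title{Optimal elimination forests with single-exponential update time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a minimum-height elimination forest of a fully dynamic graph of treedepth at most $d$ can be maintained in worst-case time $2^{\Oh(d)}$ per edge update, given a precomputed table that depends only on $d$. The table has size doubly exponential in $d$. The previous update time, due to Chen et al.\ [SODA 2021], was $2^{\Oh(d^2)}$ without a table, and table lookup reduces it only to $d^{\Oh(d)}$. Our bound is optimal, up to the constant in the exponent, among data structures that store the height of every subtree.

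The proof rests on two combinatorial facts. After an edge update, the forest can be repaired by changing the subtrees of fewer than $2\cdot4^d$ vertices. Moreover, each new root can be found in an explicit compressed graph of size $2^{\Oh(d)}$. As a by-product, minimal obstructions for treedepth $d$ have $\Oh(3.57^d)$ vertices. The earlier bound was $d^{\Oh(d)}$, and Dvo\v{r}\'ak, Giannopoulou, and Thilikos conjectured $2^d$.
\end{abstract}

\section{Introduction}

We consider a graph on a fixed set of $n$ vertices that undergoes edge insertions and deletions. A central aim of parameterized dynamic algorithms~\cite{AMW} is to maintain a decomposition of such a graph, so that dynamic programming can be maintained on top of it. For treewidth, Korhonen~\cite{Kor} maintains an approximate decomposition in amortized time $2^{\Oh(k)}\log n$. For treedepth, the decomposition can be kept \emph{optimal}, in time independent of $n$. This paper concerns the dependence of that time on the treedepth.

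\paragraph{Dynamic treedepth.}
An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins an ancestor with a descendant. The \emph{treedepth} $\td(G)$ is the least height of such a forest. Dvo\v{r}\'ak, Kupec, and T\r{u}ma~\cite{DKT} maintained an optimal forest with update time non-elementary in a bound $d$ on the treedepth. Chen et al.~\cite{Chen} reduced this to $2^{\Oh(d^2)}$, and used their structure to detect long paths and cycles; see~\cite{Detours} for recent work on such problems.

The algorithm of Chen et al.\ extracts a \emph{core} with $d^{\Oh(d)}$ vertices and runs the static algorithm of Reidl et al.~\cite{RRSS} on it. They identify two bottlenecks. The first is the $2^{\Oh(d^2)}$ time of the static algorithm. It is computational, and it can be turned into a one-time cost by tabulation. The second is the size of the core. It is combinatorial, and no precomputation affects it. For instance, their core of a complete $d$-ary tree of height $d$ is the entire tree. Our main result removes the second bottleneck.

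\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a deterministic data structure that maintains a minimum-height elimination forest of a dynamic $n$-vertex graph of treedepth at most $d$, in worst-case time $2^{\Oh(d)}$ per edge insertion or deletion. An insertion that would raise the treedepth above $d$ is detected and rejected. The structure uses $\Oh(dn)$ words, together with a table that depends only on $d$ and is built in time $2^{2^{\Oh(d)}}$.
\end{theorem}

The table lists the treedepth of all graphs with $2^{\Oh(d)}$ vertices. It has size $\Oh(n)$ when $d\le\varepsilon\log\log n$, for a suitable constant $\varepsilon>0$. It can also be filled on demand. Then no update takes longer than $2^{\Oh(d^2)}$, and $m$ updates take total time $2^{\Oh(d)}m+2^{2^{\Oh(d)}}$. Because of the additive term, the theorem does not improve the parameter dependence of the static algorithm.

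\paragraph{How much must change.}
The first ingredient is a bound on how much of an optimal forest one update can disturb. A forest is \emph{recursively optimal} if each of its subtrees spans a connected subgraph and is an optimal elimination tree of that subgraph.

\begin{theorem}\label{thm:recourse}
Let $G$ and $H$ have treedepth at most $d$ and differ in one edge, and let $F$ be a recursively optimal elimination forest of $G$. Then $H$ has a recursively optimal elimination forest in which all but fewer than $2\cdot4^d$ vertices have the same subtree as in $F$.
\end{theorem}

In the other direction, some updates force $2^{d-1}-1$ subtrees to change their height (Lemma~\ref{lem:lower}). Hence Theorem~\ref{thm:recourse} is tight up to the base of the exponent. So is Theorem~\ref{thm:main}, for structures that keep the subtree height in each vertex record, as both ours and that of~\cite{Chen} do.

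\paragraph{Obstructions.}
A \emph{minimal obstruction for treedepth $d$} is a graph of treedepth larger than $d$ whose proper induced subgraphs have treedepth at most $d$. Dvo\v{r}\'ak, Giannopoulou, and Thilikos~\cite{DGT} showed that such a graph has at most $2^{2^{d-1}}$ vertices. They gave examples with $2^d$ vertices and conjectured that none is larger. Chen et al.~\cite{Chen} proved the bound $d^{\Oh(d)}$. Barrus and Sinkovic~\cite{BS} studied the structure of obstructions, and K\"uhn~\cite{Kuhn} enumerated those for $d=4$ with at most $18$ vertices.

Call an edge $e$ of $G$ \emph{critical} if $\td(G-e)<\td(G)$. The second ingredient of Theorem~\ref{thm:main} is a short description of every critical edge. Counting the descriptions gives the following.

\begin{theorem}\label{thm:obs}
Let $\lambda=(3+\sqrt{17})/2<3.562$. A connected graph of treedepth $d+1$ has at most $\binom{d+1}{2}\lambda^d$ critical edges. Every minimal obstruction for treedepth $d$ has at most $\binom{d+1}{2}\lambda^d+1$ vertices.
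\end{theorem}

We do not settle the conjecture. We do show that it is equivalent to an apparently stronger statement about edges (Theorem~\ref{thm:equiv}).

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cores} constructs the new cores, and Section~\ref{sec:obs} treats obstructions. Theorems~\ref{thm:recourse} and~\ref{thm:main} are proved in Sections~\ref{sec:repair} and~\ref{sec:ds}. Section~\ref{sec:lower} gives the lower bound.

\section{Overview}\label{sec:overview}

The cores of~\cite{Chen} are large because they allow for $d$ faults at every level of the forest. We use one budget for all levels together.

Let $e$ be critical in a graph of treedepth $d+1$. Follow an optimal elimination of $G-e$ towards $e$. This deletes a set $Z$ of fewer than $d$ vertices. Now locate $e$ by descending in a fixed optimal forest of $G$. We show that the descent can be arranged so that, whenever it chooses among $r$ subtrees, the $r-1$ rejected ones contain vertices of $Z$, with one exception overall. All rejected subtrees are disjoint, so the numbers $r-1$ sum to at most $d$. Only $2^{\Oh(d)}$ descents are this cheap. We call them \emph{routes}, and the vertices they visit form our core.

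A subtree outside the core can be completed to a clique with its neighborhood without raising the treedepth. Indeed, the first added edge to raise it would be critical, and its route would lead out of the core. After the completion, subtrees with equal neighborhood and height are interchangeable, which leaves a graph of size $2^{\Oh(d)}$.

Unlike the cores of~\cite{Chen}, ours determine only the treedepth and one valid root. We therefore rebuild the forest from the top, computing a new core for every root. This stays single-exponential for a reason that does not depend on which roots are chosen. A new root destroys at most one old subtree of each height, and a new root is needed only in a part that contains the root of a destroyed subtree. These two statements give a linear recurrence with constant coefficients.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Treedepth.}
Graphs are finite and simple. For $U\subseteq V(G)$ we write $\td(U)=\td(G[U])$, and we call $U$ connected if $G[U]$ is. The set $N_G(U)$ consists of the vertices outside $U$ with a neighbor in $U$. We use the following standard facts~\cite{NOdM}. Treedepth is monotone under subgraphs and is the maximum over the components. Deleting a vertex or an edge lowers it by at most one. Every connected graph $G$ has a \emph{root}, that is, a vertex $w$ with $\td(G-w)<\td(G)$. Consequently, a connected graph containing two disjoint subgraphs of treedepth at least $j$ has treedepth larger than $j$. A path on $p$ vertices has treedepth $\lceil\log_2(p+1)\rceil$.

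A \emph{ranking} is a coloring by positive integers in which every connected set has a unique vertex of maximum color. The treedepth is the least $k$ for which there is a ranking with colors in $\{1,\dots,k\}$.

\paragraph{Forests.}
Heights count vertices, and every vertex is its own ancestor and descendant. We write $\anc_F(u)$ for the set of ancestors of $u$. As in~\cite{Chen}, a \emph{prefix} of $F$ is a set closed under taking ancestors. The \emph{appendices} of a prefix $K$ are the roots of the trees of $F-K$. Removing roots recursively shows that every graph has a recursively optimal elimination forest.

\begin{definition}
A \emph{frame} of $G$ is a pair $(S,F)$, where $S\subseteq V(G)$ and $F$ is a recursively optimal elimination forest of $G-S$. For $u\notin S$, the \emph{piece} $D_u$ is the set of descendants of $u$. The \emph{rank} of $u$, and of $D_u$, is $\rho(u)=\td(D_u)$, and we put $N_u=N_G(D_u)$. Vertices of $S$ have rank $\infty$. For any vertex $u$, let $\Up(u)$ consist of $S\setminus\{u\}$ and, if $u\notin S$, the strict ancestors of $u$.
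\end{definition}

The following properties are immediate from the definitions.
\begin{enumerate}[label=(F\arabic*),nosep]
\item\label{f1} Pieces are connected. Two pieces are either nested, or disjoint and non-adjacent. A strictly smaller piece has strictly smaller rank.
\item\label{f2} We have $N_u\subseteq\Up(u)$.
\item\label{f3} A nonempty connected set $U$ disjoint from $S$ contains a vertex $z$, its \emph{top}, with $U\subseteq D_z$. Hence every nonempty connected set $U$ contains a vertex of rank at least $\td(U)$.
\end{enumerate}

We work in the word RAM model, where a word holds a vertex identifier or a memory address. The table is accessed only by following pointers.

\section{Routes and cores}\label{sec:cores}

Throughout this section, $G$ is connected and $(S,F)$ is a frame of $G$ with $S\ne\emptyset$. For a set $X$ of one or two vertices and $i\ge1$, let
\[
U(X,i)=\{w\notin S:\ \rho(w)\ge i,\ X\subseteq N_w\}.
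\]
Let $r(X,i)$ be the largest number of pairwise disjoint pieces $D_w$ with $w\in U(X,i)$. This number does not increase with $i$. By~\ref{f1}, at most $r(X,i)$ elements of $U(X,i)$ have rank exactly $i$.

\begin{definition}
A \emph{route} is a sequence of \emph{states}, each a set of one or two vertices. It starts at $\{a\}$ for some $a\in S$, and proceeds by the following transitions:
\begin{itemize}[nosep]
\item a \emph{step into $u$} from $\{a\}$ to $\{u\}$, where $a\in N_u$;
\item a \emph{switch} from $\{a\}$ to $\{a,b\}$, where $b\in\Up(a)$;
\item a \emph{step into $u$} from $\{a,b\}$ to $\{a,u\}$ or to $\{b,u\}$, where $a,b\in N_u$.
\end{itemize}
A step from $X$ into $u$ \emph{costs} $r(X,\rho(u))-1$. The cost of a route is the sum of the costs of its steps.
\end{definition}

A route has at most one switch. Every state contains the most recently entered vertex, if there is one. So by~\ref{f2}, each entered vertex is a strict descendant of the previous one, and the ranks entered are decreasing.

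\subsection{Critical edges have cheap routes}

\begin{lemma}\label{lem:route}
Suppose $\td(G)=h+1$ and $e$ is a critical edge. Then there are $j\in\{1,\dots,h\}$ and a route of cost at most $h-j+1$ whose last state is $e$. Its steps before the switch enter vertices of rank at least $j$, and its steps after the switch enter vertices of rank less than $j$. Moreover, $r(e,1)\le h-1$.
\end{lemma}

\begin{proof}
\emph{Eliminating towards $e$.} We construct connected sets $V(G)=C_h\supset C_{h-1}\supset\dots\supset C_j$, each containing both ends of $e$, such that
\[
\td(G[C_i]-e)\le i<\td(C_i).
\]
The first inequality forces $i\ge1$. Given $C_i$, suppose that some $v_i\in C_i$ satisfies
\begin{equation}\label{eq:cop}
\td(G[C_i]-e-v_i)\le i-1.
\end{equation}
The graph $G[C_i]-v_i$ has a component of treedepth at least $i$, which by~\eqref{eq:cop} contains $e$. Let $C_{i-1}$ be its vertex set. If no such $v_i$ exists, stop with $j=i$. Then $G[C_j]-e$ has two components $A$ and $B$, both of treedepth $j$. Indeed, if at most one component had treedepth $j$, we could lower the treedepth to $j-1$ by deleting one vertex.

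Put $Z=\{v_h,\dots,v_{j+1}\}$, so $|Z|=h-j$. Put also $C_i=V(G)$ for $i>h$, including $i=\infty$. Since $N_G(C_i)\subseteq Z$, a connected set that avoids $Z$ and has a neighbor in $C_i$ is contained in $C_i$. This has three consequences for pieces that contain no end of $e$.
\begin{enumerate}[label=(\alph*),nosep]
\item\label{ba} If $i>j$, every such piece of rank at least $i$ with a neighbor in $C_i$ meets $Z$. For $i\le h$ it would otherwise lie in $C_i\setminus\{v_i\}$, contrary to~\eqref{eq:cop}. For $i>h$ there is no such piece, as $\td(G-e)=h$.
\item\label{bb} Among pairwise disjoint such pieces of rank at least $j$ that are adjacent to one vertex of $C_j$, at most one avoids $Z$. Two of them, together with that vertex, would give $\td(G[C_j]-e)>j$.
\item\label{bc} Every such piece with a neighbor in $A$ and a neighbor in $B$ meets $Z$. Otherwise it would connect $A$ to $B$ in $G[C_j]-e$.
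\end{enumerate}
A piece whose neighborhood contains both ends of $e$ falls under~\ref{bc}. Hence $r(e,1)\le|Z|\le h-1$.

\smallskip
\emph{The route.} By~\ref{f3}, both $A$ and $B$ contain vertices of rank at least $j$. So $G[C_j]$ has a path $P$ through $e$ whose ends, one in $A$ and one in $B$, have rank at least $j$, and whose inner vertices have rank less than $j$. Either $P$ is the edge $e$, or both ends lie in $N_z$, where $z$ is the top of the inner vertices. In both cases we can name the ends $a,b$ so that $b\in\Up(a)$. If $a\notin S$, then $D_a$ contains an end of $e$.

We build the part of the route before the switch backwards from $a$. Suppose the current vertex $u$ is not in $S$, has rank $i\ge j$, and lies in $C_i$. This holds initially unless $a\in S$. The connected set $C_i$ is not contained in $D_u$: for $i\le h$ its treedepth is larger than $i$, and for $i>h$ it contains $S$. So there is $u'\in C_i\cap N_u$. This vertex has larger rank, hence $u'\in C_{\rho(u')}$. Prepend the step from $\{u'\}$ into $u$ and continue with $u'$. The process ends in $S$.

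Next, switch from $\{a\}$ to $\{a,b\}$. From now on, the state consists of the ends of a subpath of $P$ through $e$, and these ends have larger rank than all its inner vertices. While there are inner vertices, step into their top $u$. Both ends lie in $N_u$, so this is a valid step. Keep the end that lies on the other side of $e$ from $u$. The route finishes in the state $e$.

\smallskip
\emph{The cost.} Consider a step from $X$ into $u$. Take $r(X,\rho(u))$ disjoint pieces $D_w$ with $w\in U(X,\rho(u))$. Any of them that meets $D_u$ contains it, by~\ref{f1}. So we can select $r(X,\rho(u))-1$ of them that are disjoint from $D_u$. Since $D_u$ contains an end of $e$, the selected pieces contain no end of $e$, again by~\ref{f1}.

Pieces selected at later steps are contained in $D_u$, by~\ref{f2}. Thus the pieces selected over the whole route are pairwise disjoint, and their number is the cost. By~\ref{ba}--\ref{bc}, all of them meet $Z$, except for at most one selected at a step into rank $j$. The cost is therefore at most $|Z|+1$.
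\end{proof}

\subsection{Compression}

Assume now that $d\ge1$, that $\td(G)\le d+1$, and that $F$ has height at most $d$.

\begin{definition}
The \emph{core} $L$ consists of $S$ and all ancestors of vertices entered by routes of cost at most $2d$. Every component of $G-L$ is a piece $D_w$, and we call $(N_w,\rho(w))$ its \emph{type}. The \emph{compressed graph} $\cmp GL$ is obtained from $G[L]$ as follows. For every type $(X,i)$ that occurs, add a set $Q_{X,i}$ of $i$ new vertices and make $X\cup Q_{X,i}$ a clique.
\end{definition}

\begin{lemma}\label{lem:size}
The number of routes of cost at most $2d$, and hence also $|L|$, is at most $|S|^2\cdot2^{\Oh(d)}$.
\end{lemma}

\begin{proof}
Fix an order of the vertices. To describe a route, first give its starting vertex and, if it has a switch, the position of the switch and the added vertex. Then say, for each rank $i\le d$, whether a vertex of rank $i$ is entered and which old vertex is kept. This leaves at most $3^d$ options. Finally, for a step from $X$ into a vertex $u$ of rank $i$, give the number $c_i$ of vertices of rank $i$ in $U(X,i)$ that precede $u$. Put $c_i=0$ at the other ranks. Since $c_i$ is at most the cost of the step, $\sum_i c_i\le2d$. So there are at most $\binom{3d}{d}$ options for $(c_1,\dots,c_d)$.
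\end{proof}

\begin{lemma}\label{lem:compress}
We have $\td(\cmp GL)=\td(G)$. The graph $\cmp GL$ is connected and has a root in $L$, and every such root is a root of $G$.
\end{lemma}

\begin{proof}
We first show that for every $W\subseteq L$,
\begin{equation}\label{eq:extend}
\td(G-W)\le\td(\cmp GL-W).
\end{equation}
Take a ranking $c$ of $\cmp GL-W$ with colors at most $k=\td(\cmp GL-W)$ that maximizes the sum of the colors on $L\setminus W$. We claim that $c(q)<c(x)$ for all $q\in Q_{X,i}$ and $x\in X\setminus W$.

Suppose $c(q)>c(x)$, and swap the two colors. Every neighbor of $q$ other than $x$ is a neighbor of $x$. So a connected set $U$ containing $q$ but not $x$ now carries the colors previously carried by the connected set $(U\setminus\{q\})\cup\{x\}$. A connected set $U$ containing $x$ but not $q$ carries the colors previously carried by $U\cup\{q\}$, with the non-maximal color $c(x)$ removed. Other sets carry the same colors as before. Thus we obtain a ranking with a larger sum, which proves the claim.

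It follows that $k\ge i$ and that all colors on $X\setminus W$ exceed $i$. Keep $c$ on $L\setminus W$, and rank every component of type $(X,i)$ with the colors $1,\dots,i$. Let $U$ be connected in $G-W$. If $U$ avoids $L$, it lies in one component and has a unique maximum. Otherwise $U\cap L$ is connected in $\cmp GL-W$, and every vertex of $U\setminus L$ has a smaller color than some vertex of $U\cap L$. So $U$ again has a unique maximum. This proves~\eqref{eq:extend}.

\smallskip
Next we show that $\td(\cmp GL)\le h$, where $h=\td(G)$. In each component $D_w$ of $G-L$, choose a root-to-leaf path of the subtree of $w$ with $\rho(w)$ vertices. Add edges so that this path and $N_w$ form a clique. The resulting graph contains $\cmp GL$ as a subgraph. Suppose its treedepth exceeds $h$. Adding the edges one at a time, we find a graph $G^*\supseteq G$ of treedepth $h+1$ in which a new edge $e$ is critical.

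Every new edge joins some vertex $u$ to a vertex of $\Up(u)$. Hence $(S,F)$ is a frame of $G^*$ with the same ranks. Neighborhoods of pieces can only grow, so every number $r(X,i)$ is at least as large in $G^*$ as in $G$. Moreover, $N_u$ is unchanged if $u\in L\setminus S$ or if $D_u$ is a component of $G-L$. To see this, suppose that such a piece $D_u$ contains exactly one end of a new edge inside $D_w\cup N_w$. Then $D_w\subseteq D_u$, so the other end lies in $N_w\setminus D_u\subseteq N_u$.

By Lemma~\ref{lem:route}, $G^*$ has a route to $e$ of cost at most $h\le2d$. If $e\not\subseteq L$, this route enters a vertex outside $L$, because $L$ contains $S$ and is closed under ancestors. If $e\subseteq L$, then $e\subseteq N_w$ for a component $D_w$ of $G-L$. We then append a step into $w$, which costs at most $r(e,1)-1\le h-2$. The total is at most $2h-2\le2d$. In both cases, $G^*$ has a route of cost at most $2d$ that enters a vertex outside $L$.

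Stop the route at the first such vertex $z$. It is entered from a state $X\subseteq L$. If $D_{w'}$ is the component of $G-L$ containing $z$, then $X\subseteq N_{w'}$ and $\rho(w')\ge\rho(z)$. So we may step into $w'$ instead of $z$, at no greater cost. All vertices now entered have the same sets $N_u$ in $G$ as in $G^*$. We have obtained a route in $G$ of cost at most $2d$ that enters $w'\notin L$, a contradiction. Together with~\eqref{eq:extend}, this gives $\td(\cmp GL)=\td(G)$.

\smallskip
Since $G$ is connected and $L\ne\emptyset$, every type has $X\ne\emptyset$, and $\cmp GL$ is connected. In the ranking above for $W=\emptyset$, the unique vertex of maximum color therefore lies in $L$, and it is a root. For any root $w\in L$, inequality~\eqref{eq:extend} gives $\td(G-w)\le\td(\cmp GL-w)<\td(G)$.
\end{proof}

\section{Obstructions for treedepth}\label{sec:obs}

To count critical edges, we guess a route at random and bound the probability of success from below. The same Kraft-type device is commonly used to count important separators~\cite[Chapter~8]{book}.

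\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Let $G$ be connected with $\td(G)=d+1$. Take a frame in which $S$ consists of one root of $G$. Then all finite ranks are at most $d$. Put $t=(1+\sqrt{17})/8$, so that
\[
\frac{1+2t}{t}=1+4t=\lambda .
\]
Since $1/2\le t\le2/3$, we have $rt^{r-1}\le2t$ for every integer $r\ge1$.

Fix $j\in\{1,\dots,d\}$ and generate a random route as follows. To \emph{try a step at rank $i$} from a state $X$, choose a uniformly random vertex of rank $i$ in $U(X,i)$ and step into it. The experiment fails whenever it has to choose from an empty set.
\begin{enumerate}[nosep]
\item Start at $S$. For $i=d,\dots,j$, do nothing with probability $1/(1+2t)$, and otherwise try a step at rank $i$.
\item Switch from the current state $\{a\}$ by adding a uniformly random element of $\Up(a)$. There are at most $d-j+1$ options.
\item For $i=j-1,\dots,1$, do nothing with probability $1/(1+4t)$. Otherwise try a step at rank $i$, keeping each of the two old vertices with probability $1/2$.
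\end{enumerate}
In the first stage, a prescribed step of cost $r-1$ is taken with probability at least
\[
\frac{2t}{(1+2t)r}\ge\frac{t^{r-1}}{1+2t}.
\]
In the third stage, the corresponding bound is $t^{r-1}/(1+4t)$. So if Lemma~\ref{lem:route} assigns the value $j$ to a critical edge $e$, the experiment ends in the state $e$ with probability at least
\[
\frac{t^{d-j+1}}{(1+2t)^{d-j+1}\,(d-j+1)\,(1+4t)^{j-1}}=\frac{\lambda^{-d}}{d-j+1}.
\]
These events are disjoint for different edges. Hence at most $(d-j+1)\lambda^d$ edges receive the value $j$. Summing over $j$ proves the first claim.

A minimal obstruction for treedepth $d$ has treedepth $d+1$. Delete non-critical edges one at a time until all remaining edges are critical. By minimality, a component of treedepth $d+1$ contains all the vertices. So the remaining graph is connected, and the second claim follows.
\end{proof}

The last paragraph of this proof appears wasteful, as it bounds vertices by edges. For the conjecture of~\cite{DGT}, however, nothing is lost.

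\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $d$, every minimal obstruction for treedepth $d$ has at most $2^d$ vertices.
\item For every $d$, every connected graph of treedepth $d+1$ in which all edges are critical has at most $2^d-1$ edges.
\end{enumerate}
\end{theorem}

\begin{proof}
We have just seen why (ii) implies (i). For the converse we use the following fact. If $G$ contains a minor model of a nonempty graph $M$ in which every branch set has treedepth at least $s+1$, then $\td(G)\ge\td(M)+s$. This is clear if $M$ is edgeless. Otherwise, we may assume that $M$ is connected and that the branch sets cover $G$. Deleting a root of $G$ destroys just one branch set, and induction applies.

Let $H$ violate (ii), so it has at least $2^d$ edges. If $H$ is a tree, it is a minimal obstruction with more than $2^d$ vertices. So assume that $H$ has a cycle. Join two copies of $H$ by an edge to obtain a graph $M$. It has at least $2^{d+1}+1$ edges, and $\td(M)\ge d+2$. Also, $\td(M-e)\le d+1$ for every edge $e$. This is clear for the joining edge. For an edge in one copy, delete the end of the joining edge in the other copy. That vertex has an incident critical edge in its copy, so both remaining parts have treedepth at most $d$.

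Let $s=d+2$, and obtain $G$ by subdividing every edge of $M$ with $2^s-1$ vertices. As $M$ is connected and has a cycle, its vertices can be assigned distinct incident edges. So $G$ has a model of $M$ in which each branch set contains a path on $2^s$ vertices. Hence $\td(G)\ge d+2+s$.

Let $x$ be a vertex subdividing an edge $e$. Take an elimination forest of $M-e$ of height at most $d+1$. The components of $G-x-V(M)$ are paths of treedepth at most $s$, and each can be hung below its deepest neighbor. Thus $\td(G-x)\le d+1+s$. It follows that a minimal obstruction for treedepth $d+1+s$ induced in $G$ contains all subdivision vertices. Their number is at least $(2^{d+1}+1)(2^s-1)>2^{d+1+s}$, so (i) fails.
\end{proof}

\section{Repairing an elimination forest}\label{sec:repair}

Let $G$, $H$, and $F$ be as in Theorem~\ref{thm:recourse}, and let $xy$ be the edge in which the graphs differ. In this section, pieces and ranks refer to the frame $(\emptyset,F)$ of $G$.

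We maintain a prefix $K$ of $F$ and a set $\Pi\subseteq K$ of \emph{placed} vertices. Initially, $K=\anc_F(x)\cup\anc_F(y)$ and $\Pi=\emptyset$. Since $x,y\in K$, the components of $H-K$ are always the pieces $D_w$ of the appendices $w$ of $K$. These pieces have the same neighborhoods in $H$ as in $G$.

A component of $H-\Pi$ is \emph{pending} if it meets $K$. While there is a pending component, we perform a \emph{round}:
\begin{quote}
Take a pending component $P$ and any root $w$ of $H[P]$. Add $w$ to $\Pi$, and add $\anc_F(w)$ to $K$.
\end{quote}
The \emph{level} of the round is $\td(H[P])$. All vertices newly added to $K$ lie in one component of $H-K$, which is contained in $P$. So a component of $H-\Pi$ that is not pending is an old piece, and it is never touched again. At the end, $K=\Pi$.

The rounds define a forest $\widehat F$. The vertex $w$ placed in $P$ receives as its subtrees the trees built for the components of $H[P]-w$. Components that are not pending keep their subtrees from $F$. By induction, $\widehat F$ is a recursively optimal elimination forest of $H$, and every vertex outside the final set $K$ has the same subtree as in $F$. Theorem~\ref{thm:recourse} thus follows from the next lemma.

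\begin{lemma}\label{lem:rounds}
However the roots are chosen, the number of rounds and the final size of $K$ are less than $2\cdot4^d$.
\end{lemma}

\begin{proof}
Let $n_i$ be the number of rounds of level at least $i$. Let $m_i$ be the number of vertices of rank at least $i$ in the final set $K$. Then $n_{d+1}=m_{d+1}=0$.

Initially, $K$ contains at most two vertices of rank $i$. A round adds at most one more. If it adds $z$, then $D_z\subseteq P$ and $H[D_z]=G[D_z]$, so its level is at least $i$. Therefore
\begin{equation}\label{eq:m}
m_i\le m_{i+1}+n_i+2.
\end{equation}

The sets $P$ of two rounds are disjoint or nested, and in the latter case the later round has smaller level. So the rounds of level exactly $i$ have pairwise disjoint sets. At most one of these sets contains both $x$ and $y$. For any other, $H[P]=G[P]$, so $P$ has a top $z$ in $F$, and $\rho(z)\ge i$. As $P$ is pending, $z$ is an ancestor of a vertex of $K$. Thus $z\in K$ already at the start of the round.

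These tops are distinct, and at most $m_{i+1}$ of them have rank larger than $i$. A top of rank exactly $i$ was in $K$ initially, or was added in an earlier round whose set strictly contains $P$. Such a round has level larger than $i$. Hence at most $2+n_{i+1}$ tops have rank exactly $i$, and
\begin{equation}\label{eq:n}
n_i\le2n_{i+1}+m_{i+1}+3.
\end{equation}
By~\eqref{eq:m} and~\eqref{eq:n}, the numbers $s_i=\max(n_i,m_i)$ satisfy $s_i\le4s_{i+1}+5$. So $s_1\le\frac53(4^d-1)$.
\end{proof}

\section{Data structure}\label{sec:ds}

\paragraph{Representation.}
We store a recursively optimal forest $F$ of $G$ in the representation of Chen et al.~\cite{Chen}, which develops that of~\cite{DKT}. Each vertex $u$ has access to its parent, its rank, the set $N_u$, and its neighbors among its ancestors. The children $w$ of $u$ are kept in \emph{buckets}, which are linked lists indexed by the pair $(N_w,\rho(w))$. A vertex has at most $d2^d$ buckets. The representation takes $\Oh(dn)$ words, and it is initialized on an edgeless graph in time $\Oh(n)$.

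We use the following combination of the operations \texttt{trim} and \texttt{extend}. It moves whole buckets at once.

\begin{lemma}[{\cite[Section~7]{Chen}}]\label{lem:reattach}
Let $K$ be a prefix of $F$, and let $H$ differ from $G$ only in edges with both ends in $K$. Let $F^K$ be an elimination forest of $H[K]$ of height at most $d$. Suppose that for every appendix $w$ of $K$, the set $N_w$ lies on one root-to-leaf path of $F^K$. Form $\widehat F$ from $F^K$ by hanging the subtree of each appendix $w$ below the deepest vertex of $N_w$, or adding it as a separate tree if $N_w=\emptyset$. Given $H[K]$ and $F^K$, the representation of $(G,F)$ can be turned into that of $(H,\widehat F)$ in time $2^{\Oh(d)}|K|^{\Oh(1)}$.
\end{lemma}

\paragraph{Reading the representation.}
We carry out the rounds of Section~\ref{sec:repair} without modifying the representation. Only $K$, $\Pi$, and the new parents of the placed vertices are stored.

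Let $J$ be any prefix of $F$ containing $x$ and $y$. In time $2^{\Oh(d)}|J|^{\Oh(1)}$ we can construct $H[J]$ and list all pairs $(N_w,\rho(w))$ that occur for appendices $w$ of $J$ with $N_w\ne\emptyset$. For the latter, go through the buckets of the vertices of $J$. Inspecting at most $|J|+1$ elements of a bucket shows whether it contains a vertex outside $J$.

Apply this with $J=K$. In $H[K]-\Pi$, turn each listed set $N_w\setminus\Pi$ into a clique. The components of the resulting graph are the sets $P\cap K$ for the pending components $P$. We represent each $P$ by this intersection.

\begin{lemma}\label{lem:build}
Suppose $|K|\le2^{\Oh(d)}$, and let $P$ be a pending component with $\td(H[P])\le d+1$. Then the treedepth and a root of $H[P]$ can be found in time $2^{\Oh(d)}$, plus $2^{\Oh(d)}$ treedepth computations on graphs with $2^{\Oh(d)}$ vertices and treedepth at most $d+1$.
\end{lemma}

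\begin{proof}
Let $S=P\cap K$. The trees of $F-K$ that lie in $P$ form, together with $S$, a frame of $H[P]$. Its ranks are the stored ones, and the neighborhood of $D_u$ in $H[P]$ is $N_u\setminus\Pi$.

To enumerate the routes of this frame, we need the sets $U(X,i)$ for states $X\subseteq P$. In terms of the stored data,
\[
U(X,i)=\{w\notin K:\ \rho(w)\ge i,\ X\subseteq N_w\},
\]
since the piece of every such $w$ avoids $\Pi$ and is adjacent to $P$. The parent of an element of $U(X,i)$ lies in $K\cup X\cup U(X,i)$. So we can list $U(X,i)$ by searching downwards from $K\cup X$. The search opens only buckets whose set contains $X$ and whose rank is at least $i$, and it skips the at most $|K|$ elements of $K$ in each.

The number $r(X,i)$ equals the number of elements of $U(X,i)$ with no strict descendant in $U(X,i)$. In particular, $|U(X,i)|\le d\cdot r(X,i)$. If the search finds more than $d(2d+1)$ vertices, we abort it, because a step from $X$ into rank $i$ would cost more than $2d$. Otherwise we know all steps from $X$ into rank $i$ and their cost. Each search takes time $2^{\Oh(d)}$. Switches are enumerated from $S$ and the parent pointers.

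By Lemma~\ref{lem:size}, we can therefore list all routes of cost at most $2d$, and obtain the core $L$, in time $2^{\Oh(d)}$. The set $K\cup L$ is a prefix of $F$. The components of $H[P]-L$ are the pieces of those of its appendices $w$ for which $N_w$ meets $L$. Their types are $(N_w\setminus\Pi,\rho(w))$, and we list them as above. There are at most $d2^d|K\cup L|$ types. So the compressed graph has $2^{\Oh(d)}$ vertices and is constructed in time $2^{\Oh(d)}$.

Compute the treedepth of the compressed graph, and of each graph obtained from it by deleting one vertex of $L$. By Lemma~\ref{lem:compress}, this yields the treedepth and a root of $H[P]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=2^{\Oh(d)}$ bound the number of vertices in the treedepth computations below. During preprocessing, compute by brute force the treedepth of every labeled graph with at most $N$ vertices. Store the answers in a binary trie indexed by adjacency matrices. This takes time $2^{\Oh(N^2)}=2^{2^{\Oh(d)}}$, and a lookup takes time $\Oh(N^2)=2^{\Oh(d)}$.

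Consider an update of the edge $xy$, and let $H$ be the updated graph. Then $\td(H)\le d+1$. Initialize $K$ and $\Pi$ as in Section~\ref{sec:repair}. For an insertion, first apply Lemma~\ref{lem:build} to the component of $H$ containing $xy$. Reject the update if its treedepth is $d+1$. From now on, $\td(H)\le d$.

Run the rounds, finding each root by Lemma~\ref{lem:build}. By Lemma~\ref{lem:rounds}, we have $|K|<2\cdot4^d$ throughout, and there are fewer than $2\cdot4^d$ rounds. So the total time is $2^{\Oh(d)}$. The result is the final set $K$ and the forest $F^K=\widehat F[K]$.

Let $w$ be an appendix of $K$. All vertices of $N_w$ are ancestors of $w$ in $\widehat F$. If $w$ has a parent $z$ in $\widehat F$, then $D_w$ is a component of $H[P]-z$, where $P$ is the connected set in which $z$ was placed. So $z\in N_w$, and $z$ is the deepest vertex of $N_w$. Hence $\widehat F$ is exactly the forest described in Lemma~\ref{lem:reattach}, and that lemma installs it in time $2^{\Oh(d)}$.
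\end{proof}

For the on-demand variant, start with an empty trie. On a miss, run the algorithm of Reidl et al.~\cite{RRSS} and record the answer. That algorithm takes time $2^{\Oh(d^2)}N$ on graphs with at most $N$ vertices and treedepth at most $d+1$. Each update then takes time $2^{\Oh(d^2)}$, and all misses together take time $2^{2^{\Oh(d)}}$.

\section{Lower bound}\label{sec:lower}

\begin{lemma}\label{lem:lower}
For every $d\ge2$ there are a graph and an infinite sequence of updates, keeping the treedepth at most $d$, with the following property. In any sequence of optimal elimination forests, an update changes the subtree heights of at least $2^{d-1}-1$ vertices on average.
\end{lemma}

\begin{proof}
Take a path $p_1p_2\dots p_\ell$ with $\ell=2^d-1$. The root of an elimination tree of height $d$ must be the middle vertex, since a path on $2^{d-1}$ vertices has treedepth $d$. By induction, this tree is unique, and its leaves are the vertices in odd positions.

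Delete $p_1p_2$ and insert $p_\ell p_1$. The graph is again a path on $\ell$ vertices, and the position of each of $p_2,\dots,p_\ell$ has changed parity. So these two updates change the subtree heights of at least $2^d-2$ vertices. Now repeat the operation on the new path.
\end{proof}

\section{Conclusions}

Given precomputation that depends only on $d$, the cost of explicitly maintaining an optimal elimination forest is $2^{\Theta(d)}$ per update. Three questions remain. First, can the table be made substantially smaller? Removing it altogether while keeping the update time would give a $2^{\Oh(d)}n$-time static algorithm. Second, Lemma~\ref{lem:lower} does not apply to structures that report only the value of the treedepth, and we do not know whether these can be faster. Third, the base of the exponent for obstructions now lies between $2$ and $3.562$. By Theorem~\ref{thm:equiv}, a single connected graph of treedepth $d+1$ with at least $2^d$ edges, all of them critical, would refute the conjecture of Dvo\v{r}\'ak, Giannopoulou, and Thilikos.

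\begin{thebibliography}{99}
\bibitem{AMW} J.~Alman, M.~Mnich, and V.~Vassilevska Williams. Dynamic parameterized problems and algorithms. \emph{ACM Trans. Algorithms}, 16(4), 2020. arXiv:1707.00362.

\bibitem{BS} M.~D. Barrus and J.~Sinkovic. Uniqueness and minimal obstructions for tree-depth. \emph{Discrete Math.}, 339, 2016. arXiv:1310.1116.

\bibitem{Chen} J.~Chen, W.~Czerwi\'nski, Y.~Disser, A.~E. Feldmann, D.~Hermelin, W.~Nadara, Ma.~Pilipczuk, Mi.~Pilipczuk, M.~Sorge, B.~Wr\'oblewski, and A.~Zych-Pawlewicz. Efficient fully dynamic elimination forests with applications to detecting long paths and cycles. In \emph{SODA}, 2021. arXiv:2006.00571.

\bibitem{book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, Ma.~Pilipczuk, Mi.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Detours} D.~Dadush, Mi.~Pilipczuk, A.~Reinald, M.~Soko\l owski, and M.~W\l odarczyk. Dynamic detours. arXiv:2605.03225, 2026.

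\bibitem{DGT} Z.~Dvo\v{r}\'ak, A.~C. Giannopoulou, and D.~M. Thilikos. Forbidden graphs for tree-depth. \emph{European J. Combin.}, 33(5):969--979, 2012.

\bibitem{DKT} Z.~Dvo\v{r}\'ak, M.~Kupec, and V.~T\r{u}ma. A dynamic data structure for MSO properties in graphs with bounded tree-depth. In \emph{ESA}, 2014.

\bibitem{Kor} T.~Korhonen. Dynamic treewidth in logarithmic time. In \emph{FOCS}, 2025.

\bibitem{Kuhn} K.~K\"uhn. Computing treedepth obstructions. arXiv:2512.01658, 2025.

\bibitem{NOdM} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

\bibitem{RRSS} F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil, and S.~Sikdar. A faster parameterized algorithm for treedepth. In \emph{ICALP}, pages 931--942, 2014.
\end{thebibliography}

\end{document}
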